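\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{con}{Conjecture A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Ob}{\bar\Omega}
\newcommand{\ub}{\bar u}
\newcommand{\fb}{\bar f}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Global dynamics of multi-species models with nonsymmetric dispersals when all but one of the diffusion rates are small}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the global dynamics of any number of species with nonsymmetric nonlocal dispersal in a heterogeneous habitat. The kinetics are Volterra--Lyapunov stable at each point. Competition, predation and mutualism are all allowed, so there is no comparison principle. If all but one of the diffusion rates are small then, under a generic condition, one steady state attracts every positive solution exponentially and all other steady states are unstable. Bai and Li proved a result of this kind for two competitors. We obtain the same conclusion for random diffusion with small rates, provided that the range boundaries of different species do not meet and the species that have one diffuse at rates comparable to the largest. This covers generic Lotka--Volterra communities on an interval and generic food chains in every dimension.
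\end{abstract}

{\bf Keywords}: nonlocal dispersal, multi-species Lotka--Volterra system, small diffusion, global convergence

\vskip3mm {\bf MSC (2020)}: Primary: 45G15, 35K57; Secondary: 35B25, 35B40, 92D25.

\section{Introduction}
This paper concerns $N$ species that interact locally and disperse nonlocally in a bounded domain $\Omega\subset\R^n$,
\begin{equation}\label{nl}
\partial_tu_i=d_i\K_i[u_i]+u_if_i(x,u)\quad\text{in }\Ob\times(0,\infty),\qquad i=1,\dots,N,
\end{equation}
and the corresponding system with random diffusion,
\begin{equation}\label{pde}
\partial_tu_i=d_i\Delta u_i+u_if_i(x,u)\quad\text{in }\Omega\times(0,\infty),\qquad \partial_\nu u_i=0\quad\text{on }\partial\Omega.
\end{equation}
The question is whether a community that is globally stable at each location stays so once dispersal couples the locations. For two weak Lotka--Volterra competitors, the work of Lou \cite{Lou} led to the following statement.

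\begin{con}
Local stability of a steady state implies its global stability.
\end{con}

It was proved by He and Ni \cite{HeNi} for random diffusion, by Bai and Li \cite{BL1} for symmetric kernels, and by Chen, Shi, Shuai and Wu \cite{CSSW} for cycle-balanced patch networks. For nonsymmetric kernels, Bai and Li \cite{BL2} proved it when one of the two rates is small. In the coexistence case they assumed that the slow kernel is strictly positive. For \eqref{pde} with all rates small, Hutson, Lou and Mischaikow \cite{HLM} treated two competitors whose kinetics have a globally attracting hyperbolic equilibrium at every point, and Lam and Lou \cite{LamLou} treated cooperative systems.

All these theorems rest on the comparison principle, which is lost for three competitors and for a predator and its prey. Much less is known without it; see \cite[Section 3.1]{LLL}. The closest result known to us is that of Ni, Shi and Wang \cite{NSW}. They proved global stability for any number of randomly diffusing competitors under quantitative restrictions on the coefficients. Our aim is to show that the small-diffusion theory needs neither order preservation nor a restriction on the size of the heterogeneity.

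Let $\X=C(\Ob)$, $\X_+=\{\phi\in\X:\phi\ge0\}$ and $\X_{++}=\X_+\setminus\{0\}$. A function is called positive if it is positive on $\Ob$. The dispersal operators are
$$
\K_i[\phi]=K_i\phi-a_i(x)\phi,\qquad K_i\phi(x)=\int_\Omega k_i(x,y)\phi(y)\,dy.
$$
They include the lethal ($a_i=1$) and no-flux ($a_i=K_i^*1$) types, where $*$ denotes the transpose. We assume the following.
\begin{itemize}
\item[\textbf{(A0)}] $a_i\in\X$, $k_i\in C(\Ob\times\Ob)$, $k_i\ge0$ and $k_i(x,x)>0$.
\item[\textbf{(A1)}] $f$ is continuous on $\Ob\times\R_+^N$ and locally Lipschitz in $u$, uniformly in $x$.
\item[\textbf{(A2)}] There are $\sigma>0$ and positive $c_1,\dots,c_N\in\X$ such that
$$
\sum_ic_i(x)(u_i-v_i)\big(f_i(x,u)-f_i(x,v)\big)\le-\sigma|u-v|^2\qquad(x\in\Ob,\ u,v\in\R_+^N).
$$
\end{itemize}
Consider the Lotka--Volterra kinetics $f=m(x)-B(x)u$. By a partition of unity, \textbf{(A2)} holds exactly when every $B(x)$ is Volterra--Lyapunov stable, that is, $CB+B^TC$ is positive definite for some positive diagonal matrix $C$. This is the classical condition for global stability without dispersal \cite{Goh,TA}. For two competitors it is the weak competition condition. It also holds for all food chains with self-limitation.

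Let $\lambda_i(d_i,q)$ be the spectral bound of $d_i\K_i+q$, or of $d_i\Delta+q$ in the case of \eqref{pde}. Following \cite{HS}, we call a steady state $\ub\in\X_+^N$ \emph{saturated} if
$$
\lambda_i\big(d_i,f_i(\cdot,\ub)\big)\le0\qquad\text{for all }i.
$$
This means that no absent species can invade.

Fix $D\ge0$ and $d^*=(0,\dots,0,D)$, and call species $i$ \emph{slow} if $d_i^*=0$. For $d=d^*$, system \eqref{nl} has exactly one saturated steady state $U$, which is found from a scalar equation (Theorem \ref{limit}). Put $F_i(x)=f_i(x,U(x))$. Our nondegeneracy condition is:
\begin{itemize}
\item[\textbf{(A3)}] $K_iU_i-F_i>0$ on $\Ob$ for every slow species $i$. If $D>0$ and $U_N\equiv0$, then $\lambda_N(D,F_N)<0$.
\end{itemize}
This condition is open and dense with respect to the growth rates (Proposition \ref{generic}). For positive kernels it says only that no species is exactly at its invasion threshold.

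\begin{thm}\label{main}
Assume \textbf{(A0)}--\textbf{(A3)}. For all $d\in(0,\infty)^N$ sufficiently close to $d^*$, the following statements hold for \eqref{nl}.
\begin{itemize}
\item[(i)] There is exactly one saturated steady state $\ub$. The component $\ub_i$ is positive if $U_i\not\equiv0$, and is zero otherwise. Moreover, $\ub\to U$ uniformly as $d\to d^*$.
\item[(ii)] $\ub$ is stable in $\X_+^N$. Every solution with initial data in $\X_{++}^N$ converges to $\ub$ uniformly and exponentially.
\item[(iii)] Every other steady state in $\X_+^N$ is unstable.
\end{itemize}
\end{thm}

Thus Conjecture A holds for any number of species in this regime. The value $D$, the kernels and the ratios of the small rates are arbitrary.

For \eqref{pde} we take $d^*=0$, so that $U(x)$ is the attracting equilibrium of the kinetics at $x$. The habitat splits into the range, the sink and the critical set of species $i$:
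$$
R_i=\{U_i>0\},\qquad Q_i=\{F_i<0\},\qquad \Sigma_i=\{U_i=F_i=0\}.
$$
We assume the following.
\begin{itemize}
\item[\textbf{(B1)}] $\partial\Omega$ is smooth and $f$ is locally Lipschitz in $(x,u)$. For every $i$ and $M'>0$ there is $M$ such that $f_i(x,u)\le-1$ whenever $u_i\ge M$ and $u_1,\dots,u_{i-1}\le M'$.
\item[\textbf{(B2)}] The sets $\Sigma_i$ are pairwise disjoint, and $\Sigma_i\subset\overline{R_i}$ for every $i$.
\end{itemize}
Condition \textbf{(B1)} serves only to bound solutions. Condition \textbf{(B2)} says that each $\Sigma_i$ is the boundary of the range $R_i$ in $\Ob$, and that these boundaries do not meet.

\begin{thm}\label{main2}
Assume \textbf{(A2)}, \textbf{(B1)} and \textbf{(B2)}, and let $\Lambda\ge1$. Statements (i)--(iii) of Theorem \ref{main} hold for \eqref{pde} whenever $\max_jd_j$ is sufficiently small and
\begin{equation}\label{ratio}
\max_jd_j\le\Lambda d_i\qquad\text{for every $i$ with }\Sigma_i\ne\emptyset.
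\end{equation}
\end{thm}

Hyperbolicity of $U(x)$ at every point, as assumed in \cite{HLM}, means that all $\Sigma_i$ are empty. In that case \textbf{(B2)} and \eqref{ratio} are automatic. Theorem \ref{main2} also allows species to replace one another across the habitat, and then hyperbolicity necessarily fails.

\begin{cor}\label{cor}
Let $\partial\Omega$ be smooth and $f=m(x)-B(x)u$. Suppose that $B=(b_{ij})\in C^1(\Ob)$ is Volterra--Lyapunov stable at each point and that $b_{ij}\ge0$ for $j>i$. There is an open dense set $\mathcal G\subset C^1(\Ob)^N$ such that Theorem \ref{main2} applies for $m\in\mathcal G$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Omega$ is an interval;
\item[(b)] the system is a food chain: $B$ is tridiagonal, $b_{i+1,i}<0<b_{i,i+1}$, and $m_2,\dots,m_N<0$;
\item[(c)] $N=2$, and $m_1,m_2$ have no common zero.
\end{itemize}
\end{cor}

Proposition \ref{sharp} shows that Theorem \ref{main} fails if two rates are left unrestricted, and that neither \textbf{(A3)} nor \textbf{(B2)} can be omitted. We do not know whether Theorem \ref{main2} survives a transversal crossing of range boundaries, or the removal of \eqref{ratio}.

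The proofs use Volterra's entropy relative to $\ub$. It is known that dispersal dissipates this entropy when it is weighted by the adjoint principal eigenfunction \cite{MMP,LS,NSW}. The kinetics, however, require weights proportional to the $c_i$. Both demands can be met for one species. For the others the mismatch is dangerous where $\ub_i$ is small, and controlling it there is the main point. In \eqref{nl} we absorb it into the immigration term $d_iK_iu_i$. In \eqref{pde} there is no such term. There we build a common weight that is exponentially small beside the range boundaries, and we use a different convex function in the sinks.

Section 2 collects facts on the kinetics and on nonlocal eigenvalue problems. Section 3 treats the limiting system. Theorems \ref{main} and \ref{main2} are proved in Sections 4 and 5. Section 6 contains the proof of Corollary \ref{cor} and the examples.

\section{Preliminary}
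\subsection{Properties of the kinetic system}
\begin{lem}\label{kin}
Assume \textbf{(A1)} and \textbf{(A2)}. For $x\in\Ob$, $h\in\R_+^N$ and $r\in\R^N$, the problem
\begin{equation}\label{comp}
u_i\ge0,\qquad r_i-f_i(x,u)\ge0,\qquad u_i\big(r_i-f_i(x,u)\big)=h_i\qquad(1\le i\le N)
\end{equation}
has exactly one solution $u=\mathcal S(x,h,r)$. The map $\mathcal S$ is continuous, and $|\mathcal S|\le C(1+|r|+|h|^{1/2})$.

If $u_N=v\ge0$ is prescribed, the conditions with $i<N$ have a unique solution $\Phi$, which is continuous in all the data. The function $G=f_N(x,\Phi,v)$ is strictly decreasing in $v$.
\end{lem}

\begin{proof}
The set $\{(s,g)\in\R_+^2:sg=h_i\}$ is a nonincreasing graph. So if $u$ and $u'$ both satisfy the $i$-th condition, then
\begin{equation}\label{mono}
(u_i-u_i')\big(f_i(x,u)-f_i(x,u')\big)\ge0.
\end{equation}
With \textbf{(A2)} this gives uniqueness. Taking $v=0$ in \textbf{(A2)} gives $\sum c_ih_i\ge\sigma|u|^2-C(1+|r|)|u|$, which is the stated bound. Since \eqref{comp} is closed under limits, continuity follows.

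For existence we use induction on $N$. The first $N-1$ components satisfy \textbf{(A2)} with $v$ as a parameter, so $\Phi$ exists and is continuous. By \eqref{mono} for $i<N$ and \textbf{(A2)},
$$
c_N(v-v')\big(G(v)-G(v')\big)\le-\sigma(v-v')^2 .
$$
Hence $r_N-G(v)$ increases continuously to $+\infty$, and the intermediate value theorem solves the last condition. This step also covers $N=1$.
\end{proof}

\subsection{Properties of nonlocal eigenvalue problems}
We drop the index $i$. The spectral bound is given by
\begin{equation}\label{CW}
\lambda(d,q)=\inf_{\phi\in\X,\ \phi>0}\ \max_{\Ob}\frac{d\K[\phi]+q\phi}{\phi};
\end{equation}
see \cite{LCW}. The proofs use only this formula. It shows that $\lambda$ is nondecreasing in $q$, that $\lambda(d,q+c)=\lambda(d,q)+c$ for constants $c$, and that
$$
\max(q-da)\le\lambda(d,q)\le\max(q+d\K[1]).
$$
Together with $\lambda(d,q)=d\lambda(1,q/d)$, these facts imply that $\lambda$ is continuous on $[0,\infty)\times\X$. For positive $\phi$ and $\tilde\phi$ we have
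\begin{equation}\label{touch}
\K[\phi]/\phi\le\K[\tilde\phi]/\tilde\phi\qquad\text{at every maximum point of }\phi/\tilde\phi.
\end{equation}
Therefore $\lambda(d,q)=0$ if $d\K[\phi]+q\phi=0$ has a positive solution.

\begin{lem}\label{eig}
Assume \textbf{(A0)}.
\begin{itemize}
\item[(a)] If $\phi\in\X_{++}$ and $K\phi$ vanishes wherever $\phi$ does, then $\phi$ is positive. The same holds for $K^*$.
\item[(b)] For every positive $V\in\X$ there is a positive $\psi\in\X$ with $VK^*\psi=\psi KV$.
\item[(c)] If $d>0$ and $\lambda(d,q)<0$, there is a positive $\psi\in\X$ with $d\K^*[\psi]+q\psi=-1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $k(x,x)>0$, the zero set of $\phi$ is both open and closed in the connected set $\Ob$.

(b) The operator $\psi\mapsto VK^*\psi/KV$ maps the closed convex set $\{\psi\in\X_+:\int\psi\,KV=1\}$ into a compact subset of itself. Apply Schauder's theorem and then (a).

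(c) Put $g=da-q>0$. By \eqref{CW} there are a positive $\phi$ and $\theta<1$ with $dK\phi\le\theta g\phi$. So $\psi\mapsto dK^*\psi/g$ is a positive operator of norm at most $\theta$ on $L^1(g\phi\,dx)$. Hence $\psi=(1+dK^*\psi)/g$ has a nonnegative integrable solution, and the equation shows that it is continuous and positive.
\end{proof}

\section{Limiting system as $d\to d^*$}
In this section we assume \textbf{(A0)}--\textbf{(A2)}. The use of a small immigration term in the next proof follows \cite{HS}.

\begin{prop}\label{exist}
For every $d\in[0,\infty)^N$, system \eqref{nl} has a saturated steady state. The set of pairs $(d,\ub)$, with $d$ in a given compact set and $\ub$ saturated, is compact in $\R^N\times\X^N$.
\end{prop}

\begin{proof}
For $0\le\iota\le1$ consider the equation
\begin{equation}\label{fix}
u(x)=\mathcal S\big(x,\,(d_iK_iu_i(x)+\iota)_i,\,(d_ia_i(x))_i\big),\qquad u\in\X_+^N.
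\end{equation}
The right side is a continuous compact map of $u$, with norm at most $C(1+\|u\|_\infty^{1/2})$. So \eqref{fix} has a solution by Schauder's theorem. Moreover, all solutions with bounded $d$ lie in one compact set.

If $\iota>0$, a solution is positive and satisfies $d_i\K_i[u_i]+u_if_i=-\iota$. Hence $\lambda_i(d_i,f_i(\cdot,u))\le0$. Letting $\iota\to0$ along a subsequence gives a saturated steady state. Conversely, a saturated steady state satisfies $d_ia_i-f_i\ge0$, so it solves \eqref{fix} with $\iota=0$. Compactness now follows from the continuity of $\lambda_i$.
\end{proof}

Let $\Phi(x,v)$ and $G(x,v)$ be as in Lemma \ref{kin} with $h=r=0$, and put $\mu_0=\lambda_N(D,G(\cdot,0))$.

\begin{thm}\label{limit}
For $d=d^*$ there is exactly one saturated steady state $U$. If $D=0$, then $U=\mathcal S(\cdot,0,0)$. If $D>0$, then $U=(\Phi(\cdot,V),V)$, where $V\equiv0$ if $\mu_0\le0$, and otherwise $V$ is the unique positive solution of
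\begin{equation}\label{scalar}
D\K_N[V]+VG(x,V)=0.
\end{equation}
As $d\to d^*$, all saturated steady states converge uniformly to $U$.
\end{thm}

\begin{proof}
The case $D=0$ is Lemma \ref{kin}. Let $D>0$ and let $U$ be saturated. By Lemma \ref{kin}, $U=(\Phi(\cdot,V),V)$, where $V$ solves \eqref{scalar} and $\lambda_N(D,G(\cdot,V))\le0$. If $V\equiv0$, this says $\mu_0\le0$. Otherwise $V$ is positive by Lemma \ref{eig}(a), and $0=\lambda_N(D,G(\cdot,V))<\mu_0$.

Suppose that $V$ and $\tilde V$ are positive solutions with $\max V/\tilde V>1$. At a maximum point, \eqref{touch} gives $G(x,V)\ge G(x,\tilde V)$, which is impossible. This proves uniqueness. Existence and convergence follow from Proposition \ref{exist}.
\end{proof}

\begin{prop}\label{generic}
The set of $\rho\in\X^N$ for which $f+\rho$ satisfies \textbf{(A3)} is open and dense.
\end{prop}

\begin{proof}
Replacing $f$ by $f+\rho$ amounts to subtracting $\rho$ from the last argument in \eqref{fix}. So compactness and uniqueness show that $U$ depends continuously on $\rho$, and the set is open.

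For density, take $\rho_i=-s\min\{1,\operatorname{dist}(x,R_i)\}$ with $s>0$ small. Here $R_i=\{U_i>0\}$, and the minimum is $1$ if $R_i=\emptyset$. Then $U$ is still the saturated steady state. For slow $i$, the new $F_i$ vanishes only on $\overline{R_i}$, where $K_iU_i>0$. If $D>0$ and $U_N\equiv0$, then $\lambda_N(D,F_N)$ is lowered by $s$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Normalize $c_N\equiv1$ and put $J=\{i:U_i\not\equiv0\}$. Let $\ub$ be \emph{any} saturated steady state, with $d$ close to $d^*$. For $u\in\X_+^N$ write
$$
z=u-\ub,\qquad \fb_i=f_i(x,\ub),\qquad \hat f_i=f_i(x,u)-\fb_i,\qquad g_i=d_ia_i-\fb_i\ge0.
$$
The steady state equations read $d_iK_i\ub_i=g_i\ub_i$. By Theorem \ref{limit} and Lemma \ref{eig}(a), $\ub_i$ is positive for $i\in J$. Define
$$
H(s)=s-1-\log s,\qquad \mathcal H(s,\bar s)=\bar sH(s/\bar s),\qquad \mathcal H(s,0)=s .
$$

\begin{lem}\label{elem}
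For $s,w>0$,
$$
(s-1)\Big(\frac ws-1\Big)\le H(w)-H(s)\quad\text{and}\quad (s-1)\Big(\frac ws-1\Big)\le2(\sqrt w-1)^2-\frac12(\sqrt s-1)^2 .
$$
\end{lem}

\begin{proof}
The left side equals $H(w)-H(s)-H(w/s)$. It also equals $(\sqrt w-1)^2-(\sqrt s-\sqrt{w/s})^2$. Now
$$
|\sqrt s-1|\le|\sqrt s-w^{1/4}|+|w^{1/4}-1|\le|\sqrt s-\sqrt{w/s}|+|\sqrt w-1| .
$$
Hence $(\sqrt s-\sqrt{w/s})^2\ge\frac12(\sqrt s-1)^2-(\sqrt w-1)^2$.
\end{proof}

The next lemma is the key estimate.

\begin{lem}\label{key}
For $d$ close to $d^*$ there are $\gamma>0$ and a positive $\psi\in\X$ such that, with $\omega_i=c_i\psi$, the following hold.
\begin{itemize}
\item[(a)] If $i\notin J$, then $d_iK_i^*\omega_i-g_i\omega_i\le-\gamma$, $g_i>0$ and $\ub_i\equiv0$.
\item[(b)] If $i\in J$, then for every positive $u_i\in\X$,
$$
\mathcal D_i:=\int_\Omega\omega_iz_i\Big(\frac{d_iK_iu_i}{u_i}-g_i\Big)\le\frac\sigma2\int_\Omega\psi z_i^2 .
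$$
\end{itemize}
\end{lem}

\begin{proof}
{\it Step 1. Choice of $\psi$.} If $D=0$, take $\psi=1$. If $D>0$ and $N\notin J$, use \textbf{(A3)} and Lemma \ref{eig}(c) to solve $D\K_N^*[\psi]+F_N\psi=-1$. If $D>0$ and $N\in J$, use Lemma \ref{eig}(b) to solve
\begin{equation}\label{psi}
\ub_NK_N^*\psi=\psi K_N\ub_N,\qquad\max\psi=1.
\end{equation}
In the last case $\ub_N/K_N\ub_N\to V/K_NV$ as $d\to d^*$. So these functions $\psi$ subconverge in $\X$, and every limit is positive by Lemma \ref{eig}(a). Thus in all cases $\psi$ lies between positive constants independent of $d$ and $\ub$.

{\it Step 2. Proof of (a).} For slow $i\notin J$, \textbf{(A3)} gives $F_i<0$, while $d_i\to0$ and $g_i\to-F_i$. This proves the first inequality. For $i=N$ and $D>0$, it follows from the choice of $\psi$. The inequality forces $g_i>0$. Integrating it against $\ub_i$ gives $\ub_i\equiv0$.

{\it Step 3. Proof of (b).} Drop the index $i$ and put $p=u/\ub$. Since $g=dK\ub/\ub$,
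$$
\mathcal D=d\iint\omega(x)k(x,y)\ub(y)\,\big(p(x)-1\big)\Big(\frac{p(y)}{p(x)}-1\Big)\,dy\,dx.
$$
If $i=N$ and $D>0$, the first inequality in Lemma \ref{elem} and \eqref{psi} give
$$
\mathcal D\le d\int H(p)\,(\ub K^*\psi-\psi K\ub)=0 .
$$
If $i$ is slow, the second inequality gives
\begin{equation}\label{hell}
\mathcal D\le\int(\sqrt u-\sqrt{\ub})^2\Big(2dK^*\omega-\frac12\omega g\Big).
\end{equation}
By \textbf{(A3)} and Theorem \ref{limit}, there is $\delta>0$, independent of $d$, such that at each point either $g\ge\delta$ or $K\ub\ge\delta$. In the second case $\ub+g\ge2\sqrt{\ub g}\ge2\sqrt{\delta d}$. Hence $(\ub+g)/d\to\infty$ uniformly as $d\to0$. By Step 1, for small $d$,
$$
2dK^*\omega-\frac12\omega g\le\frac\sigma2\psi\ub .
$$
Since $\ub(\sqrt u-\sqrt{\ub})^2\le z^2$, (b) follows from \eqref{hell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1. Solutions are bounded.} Let $u$ be a nonnegative solution and $Y(t)=\max_x\sum c_iu_i$. By \textbf{(A2)}, $\partial_t\sum c_iu_i\le CY-\sigma|u|^2$. So the upper Dini derivative of $Y$ is at most $CY-C^{-1}Y^2$, and $u$ is global and bounded. If $u(0)\in\X_{++}^N$, then $u_i(t)\ge e^{-Ct}e^{td_iK_i}u_i(0)$, which is positive for $t>0$ by Lemma \ref{eig}(a).

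{\it Step 2. Convergence in $L^2$.} Put
$$
e(x,t)=\sum_ic_i\mathcal H(u_i,\ub_i),\qquad E(t)=\int_\Omega\psi e .
$$
Differentiation gives
\begin{equation}\label{pt}
\partial_te=\sum_ic_iz_i\hat f_i+\sum_{i\in J}c_i\frac{z_i}{u_i}(d_iK_iu_i-g_iu_i)+\sum_{i\notin J}c_i(d_iK_iu_i-g_iu_i).
\end{equation}
By \textbf{(A2)} and Lemma \ref{key},
\begin{equation}\label{lyap}
E'\le-\frac\sigma2\int_\Omega\psi|z|^2-\gamma\sum_{i\notin J}\int_\Omega u_i .
\end{equation}
Since $E\ge0$ and $\partial_tz$ is bounded, $z(t)\to0$ in $L^2$. Consequently $K_iu_i\to K_i\ub_i$ uniformly. For $i\in J$ and large $t$ we obtain $\partial_tu_i\ge C^{-1}-Cu_i$. So $u(t)$ eventually stays in a set
$$
\mathcal B=\{u\in\X_+^N:\ u_i\le M\ \text{for all }i,\ \ u_i\ge\delta\ \text{for }i\in J\},
$$
which we may take to be a neighborhood of $\ub$ in $\X_+^N$.

{\it Step 3. Uniform convergence and stability.} On $\mathcal B$, the function $e$ is comparable to $\sum_{i\in J}z_i^2+\sum_{i\notin J}u_i$. Hence \eqref{lyap} gives $E'\le-\gamma_1E$ for some $\gamma_1>0$. For $i\in J$ we have $d_iK_iu_i-g_iu_i=d_iK_iz_i-g_iz_i$. So the $i$-th term of the second sum in \eqref{pt} is at most
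$$
C|z_i|\,\|z_i\|_{L^2}\le\frac\sigma2z_i^2+CE .
$$
For $i\notin J$ we have $K_iu_i\le CE$ and $g_i>0$. Thus $\partial_te\le-\gamma_2e+CE$ for some $\gamma_2>0$. As long as $u$ stays in $\mathcal B$, it follows that
$$
\max_xe(x,t)\le Ce^{-\gamma_3(t-t_0)}\max_xe(x,t_0)\qquad(t\ge t_0)
$$
with $\gamma_3>0$. This proves exponential convergence. It also shows that solutions starting close to $\ub$ never leave $\mathcal B$ and stay close to $\ub$. So (ii) holds.

The state $\ub$ was an arbitrary saturated steady state, so (ii) implies that it is unique. The rest of (i) is Theorem \ref{limit} and Lemma \ref{key}(a). Any other steady state is a limit of positive initial data, whose solutions converge to $\ub$. This proves (iii).
\end{proof}

\begin{remark}
For two nonlinear competitors, the hypotheses of \cite{BL2} yield \textbf{(A2)} only for $u,v$ near $U(x)$, with $c_1=\partial_1f_2/\partial_2f_1$ evaluated at $U(x)$ and $c_2=1$. This suffices for uniqueness. Indeed, all positive steady states tend to $U$ by \cite[Theorem 3.5]{BL2}, and \eqref{lyap} applied to two of them shows that they coincide. Hence the positivity of the kernel in \cite[Theorem 1.1(i)]{BL2} can be replaced by the generic condition \textbf{(A3)}.
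\end{remark}

\section{Proof of Theorem \ref{main2}}
Put $\ep=\max_j\sqrt{d_j}$. We keep the notation $z,\fb_i,\hat f_i,\mathcal H$. The symbol $o(1)$ refers to $\ep\to0$ and is uniform in $x$ and in the choice of saturated steady state.

By \textbf{(B1)}, choose successively $M_i\ge1+\max U_i$ such that $f_i\le-1$ when $u_i\ge M_i$ and $u_j\le M_j$ for $j<i$. Apply scalar comparison to $u_1,u_2,\dots$ in turn. This shows that every solution is global and enters the invariant box $\mathcal M=\prod_i[0,M_i]$ in finite time. On $\mathcal M$ we have $|\hat f_i|\le L|z|$ for some $L$.

Let $\mathcal N$ be the algebra of smooth functions on $\Ob$ with zero normal derivative. It is dense in $\X$ and closed under composition with smooth functions. So it contains cut-off functions separating any two disjoint compact sets.

\subsection{Saturated steady states}
For large $\Gamma$ and $0<\iota\le1$, the compact map
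$$
u\mapsto\big((\Gamma-d_i\Delta)^{-1}(\Gamma u_i+u_if_i(x,u)+\iota)\big)_i
$$
preserves the set of continuous functions with values in $\mathcal M$. Its fixed points are positive and satisfy $\lambda_i(d_i,f_i(\cdot,u))<0$. Letting $\iota\to0$ gives a saturated steady state.

Let $\ub$ be any saturated steady state. Let $\phi_i>0$ be the principal eigenfunction of $d_i\Delta+\fb_i$, with $\phi_i=\ub_i$ if $\ub_i\not\equiv0$. Then $d_i\Delta\phi_i+\fb_i\phi_i\le0$.

We use a standard consequence of the Harnack inequality and the $W^{2,p}$ estimates up to the boundary. There are $r_0$ and $C$, depending only on $\Omega$, such that every positive Neumann solution of $d\Delta\phi+q\phi=0$ satisfies
\begin{equation}\label{harn}
|\nabla\log\phi(x)|\le C/r\qquad\text{if }r\le r_0\ \text{and}\ r^2\sup_{B_r(x)\cap\Omega}|q|\le d.
\end{equation}
In particular, $\sqrt{d_i}\,\big(|\nabla\log\phi_i|+|\nabla\ub_i|\big)\le C$.

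\begin{lem}\label{conv}
$\ub\to U$ uniformly as $\ep\to0$, whatever the ratios of the $d_i$.
\end{lem}

\begin{proof}
Take a sequence $d\to0$. After passing to a subsequence and relabeling, $d_1\le\dots\le d_N$. We argue by downward induction on $\ell$, assuming that $\ub_j\to U_j$ uniformly for $j>\ell$. It suffices to show that $\ub_\ell(x_d)\to U_\ell(x_0)$ whenever $x_d\to x_0$ along a subsequence. A superscript $0$ denotes the value at $x_0$. Put
$$
h_i=\ub_i-U_i^0-U_i^0\log\frac{\phi_i}{U_i^0},\qquad P=\sum_{i\le\ell}c_i^0\,\frac{d_i}{d_\ell}\,h_i ,
$$
where $h_i=\ub_i$ if $U_i^0=0$. Then $\partial_\nu P=0$ and $|\nabla P|\le C/\sqrt{d_\ell}$. Since $d_i\Delta\log\phi_i\le-\fb_i$ and $(\ub_i-U_i^0)F_i^0\le0$,
\begin{equation}\label{sub}
d_i\Delta h_i\ge-(\ub_i-U_i^0)\fb_i\ge-(\ub_i-U_i^0)(\fb_i-F_i^0).
\end{equation}

Let $\varrho(x)=|x-x_d|^2e^{b(x)}$, where $b$ is a fixed smooth function with large normal derivative. By the exterior ball condition, $\partial_\nu\varrho\ge0$. Fix $\eta>0$, and let $y$ be a maximum point of $P-\eta\varrho/d_\ell$ in $\Ob$. Comparison with the value at $x_d$ gives $P(x_d)\le P(y)$ and $|y-x_d|\le C\sqrt{d_\ell}/\eta$. So $y\to x_0$.

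The maximized function has nonpositive normal derivative. Hence its gradient vanishes at $y$ and its Hessian there is nonpositive, even if $y\in\partial\Omega$. Thus $d_\ell\Delta P(y)\le C\eta$. By \eqref{sub}, the induction hypothesis and \textbf{(A2)} at $x_0$,
$$
\sigma\sum_{i\le\ell}|\ub_i(y)-U_i^0|^2\le C\eta+o(1).
$$
For small $\eta$ this shows that $\ub_i\not\equiv0$ whenever $i\le\ell$ and $U_i^0>0$. So $h_i=\mathcal H(\ub_i,U_i^0)\ge0$ for all $i\le\ell$, and
$$
c_\ell^0h_\ell(x_d)\le P(x_d)\le P(y)\le C\sqrt\eta+o(1).
$$
Letting $\eta\to0$ completes the induction.
\end{proof}

If $R_i\ne\emptyset$, then $\ub_i$ is positive for small $\ep$. If $R_i=\emptyset$, then $Q_i=\Ob$ by \textbf{(B2)}, so $\fb_i<0$ and $\ub_i\equiv0$. From now on we assume \eqref{ratio}.

\begin{lem}\label{est}
\begin{itemize}
\item[(a)] If $R_i\ne\emptyset$, then $d_i|\nabla\log\ub_i|^2\le C|F_i|+o(1)$.
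\item[(b)] For each compact $Z\subset Q_i$ there is $\kappa_Z>0$ such that $\ub_i\le e^{-\kappa_Z/\ep}$ on $Z$ for small $\ep$.
\item[(c)] If $\Sigma_i\ne\emptyset$ and $\kappa>0$, then $\overline{R_i}$ has a neighborhood, independent of $d$, on which $\ub_i\ge e^{-\kappa/\ep}$ for small $\ep$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Use Lemma \ref{conv} and \eqref{harn} with $r^2=d_i/(|F_i(x)|+\eta)$, for arbitrary fixed $\eta>0$.

(b) Take $\chi\in\mathcal N$ supported in $Q_i$, with $0\le\chi\le1$ and $\chi=1$ on $Z$. Put $w=M_ie^{-2\kappa_Z\chi/\ep}$. For small $\kappa_Z$ and $\ep$, we have $\fb_i<0$ and $d_i\Delta w+\fb_iw\le0$ on $\operatorname{supp}\chi$. Elsewhere $w=M_i\ge\ub_i$. Testing with $(\ub_i-w)^+$ gives $\ub_i\le w$.

(c) By \eqref{ratio}, $\log\ub_i$ has Lipschitz constant at most $C_1/\ep$. Cover $\overline{R_i}$ by finitely many balls of radius $\kappa/(2C_1)$ centered in $R_i$. At the centers, $\ub_i$ is bounded below by Lemma \ref{conv}.
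\end{proof}

\subsection{Construction of the weights}
We first make three choices that do not depend on $d$.
\begin{itemize}
\item Take $\chi_i\in\mathcal N$ with values in $[0,1]$ and pairwise disjoint supports, such that $\chi_i=1$ on a relatively open neighborhood $O_i$ of $\Sigma_i$. If $\Sigma_i=\emptyset$, take $\chi_i=0$ and $O_i=\emptyset$. The sets $R_i\setminus O_i$ and $Q_i\setminus O_i$ are compact.
\item Take $\xi_i\in\mathcal N$ with values in $[0,1]$, equal to $1$ near $\Ob\setminus R_i$ and to $0$ near $R_i\setminus O_i$.
\item Since $f$ is Lipschitz on $\mathcal M$, \textbf{(A2)} persists on $\mathcal M$, with a smaller $\sigma$, when the $c_i$ are approximated in $\mathcal N$. Multiplying all of them by $\prod_jc_j^{-\chi_j}$, we may also assume that $c_i=1$ on $O_i$.
\end{itemize}
Below, small parameters $\eta,\kappa,\varsigma,\ep$ are fixed in this order. The constants $C$ do not depend on them.

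Given $\eta$, put $Z_i=(Q_i\setminus O_i)\cup\{F_i\le-\eta^2\}$. Choose $0<\kappa\le\eta$ smaller than all the $\kappa_{Z_i}$, and define
$$
\tau=e^{-\kappa/\ep},\qquad W=\prod_i\big(\chi_i\ub_i+\tau^{\chi_i}\big).
$$
At each point at most one factor differs from $1$. We have $W\ge\tau$ and $\partial_\nu W=0$. Also $\ub_i=o(\tau)$ on $Z_i$.

\begin{lem}\label{flat}
For small $\ep$, we have $\ep|\nabla W|+\ep^2|\Delta W|\le C\eta W$. The same holds for $c_iW$.
\end{lem}

\begin{proof}
Consider one factor $W=\chi_i\ub_i+\tau^{\chi_i}$ with $\Sigma_i\neq\emptyset$. The term $\tau^{\chi_i}=e^{-\kappa\chi_i/\ep}$ satisfies the estimate because $\kappa\le\eta$. By Lemma \ref{est}(a), the equation for $\ub_i$ and \eqref{ratio},
\begin{equation}\label{du}
\ep|\nabla\ub_i|+\ep^2|\Delta\ub_i|\le
\begin{cases}C\eta\,\ub_i&\text{outside }Z_i,\\ C\ub_i=o(\tau)&\text{on }Z_i.\end{cases}
\end{equation}
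This controls the terms in which only $\ub_i$ is differentiated. Those containing a derivative of the factor $\chi_i$ are at most $C\ep\ub_i$. Where $\chi_i\ge\ep/\kappa$, we have $\ep\ub_i\le\kappa W$. Elsewhere $W\ge e^{-1}$, so $\ep\ub_i=o(W)$.
\end{proof}

Now split $c_iW=\alpha_i+\beta_i$, where
$$
\alpha_i=\xi_i\ub_i+(1-\xi_i)c_iW,\qquad \beta_i=\xi_i(c_iW-\ub_i).
$$
Both functions have zero normal derivative. They have the following form.
\begin{itemize}
\item[(W1)] On $O_i$: $W=\ub_i+\tau$, $\alpha_i=\ub_i+(1-\xi_i)\tau$ and $\beta_i=\xi_i\tau$.
\item[(W2)] Near $R_i\setminus O_i$: $\alpha_i=c_iW$ and $\beta_i=0$.
\item[(W3)] On $Q_i\setminus O_i$: $\alpha_i=\ub_i$, $\beta_i=(1+o(1))c_iW$ and $\ep^2|\Delta\beta_i|\le C\eta\beta_i$.
\end{itemize}
The last estimate follows from Lemma \ref{flat} and \eqref{du}, or from $\ub_i\equiv0$ if $Q_i=\Ob$. In particular $\alpha_i,\beta_i\ge0$. If $\ub_i\equiv0$, then $\alpha_i\equiv0$.

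\subsection{The Lyapunov functional}
Put $\Theta(s)=|s|-\varsigma\log(1+|s|/\varsigma)$. This is a convex $C^2$ function, with
$$
\Theta'(s)=\frac s{\varsigma+|s|},\qquad 0\le\Theta(s)\le s\Theta'(s)\le\frac{s^2}\varsigma .
$$
Define
$$
E=\sum_i\int_\Omega\big(\alpha_i\mathcal H(u_i,\ub_i)+\beta_i\Theta(z_i)\big).
$$

\begin{prop}\label{lyap2}
For suitable $\eta,\kappa,\varsigma$ and all small $\ep$,
$$
E'\le-\frac\sigma2\int_\Omega W|z|^2
$$
along every solution in $\mathcal M$ for which $u_i$ is positive whenever $\ub_i$ is.
\end{prop}

\begin{proof}
{\it Step 1. The terms with $\alpha_i$.} Let $\ub_i$ be positive and $p=u_i/\ub_i$. Then
$$
\frac{\Delta u_i}{u_i}-\frac{\Delta\ub_i}{\ub_i}=\frac{\nabla\cdot(\ub_i^2\nabla p)}{\ub_i^2p}.
$$
Integrating by parts and completing the square, we get
\begin{align*}
\frac d{dt}\int\alpha_i\mathcal H(u_i,\ub_i)-\int\alpha_iz_i\hat f_i
&=-d_i\int\alpha_i\ub_i\Big(|\nabla\log p|^2+(p-1)\nabla\log p\cdot\nabla\log\frac{\alpha_i}{\ub_i}\Big)\\
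&\le\frac{d_i}4\int\frac{\alpha_iz_i^2}{\ub_i}\Big|\nabla\log\frac{\alpha_i}{\ub_i}\Big|^2 .
\end{align*}
The last integrand vanishes outside $\operatorname{supp}(1-\xi_i)$, which is a fixed compact subset of $R_i$. On this set $\ub_i\ge C^{-1}$, and $d_i|\nabla\log\ub_i|^2=o(1)$ by Lemma \ref{est}(a). Also $d_i|\nabla\log\alpha_i|^2\le C\eta^2+o(1)$ there, by (W1), (W2) and Lemma \ref{flat}. So the right side is at most $(C\eta^2+o(1))\int Wz_i^2$.

{\it Step 2. The terms with $\beta_i$.} We have $\partial_tz_i=d_i\Delta z_i+\fb_iz_i+u_i\hat f_i$ and $\Theta'(z_i)\Delta z_i\le\Delta(\Theta(z_i))$. Hence
$$
\frac d{dt}\int\beta_i\Theta(z_i)-\int\beta_iz_i\hat f_i\le\int T_i,
$$
where
$$
T_i=d_i\Theta(z_i)\Delta\beta_i+\beta_i\fb_iz_i\Theta'(z_i)+\beta_i\big(u_i\Theta'(z_i)-z_i\big)\hat f_i .
$$
If $\Sigma_i\ne\emptyset$, Lemma \ref{est}(c) gives a relatively open set $A_i$, independent of $d$, such that
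$$
\overline{R_i}\subset A_i\subset R_i\cup O_i,\qquad\ub_i\ge\sqrt\tau\ \text{ on }A_i.
$$
If $\Sigma_i=\emptyset$, put $A_i=R_i$, which is either $\Ob$ or empty.

On $A_i\setminus O_i$ we have $T_i=0$ by (W2). On $A_i\cap O_i$, (W1) gives $\beta_i+|\Delta\beta_i|\le C\tau\le C\sqrt\tau\,W$. So there $T_i\le C\varsigma^{-1}\sqrt\tau\,W|z|^2=o(1)W|z|^2$.

Since $\Sigma_i\subset\overline{R_i}$, the set $\Ob\setminus A_i$ is a compact subset of $Q_i$. On it, for small $\ep$,
$$
\fb_i\le-\delta,\qquad\ub_i\le\varsigma,\qquad d_i\Delta\beta_i\le\tfrac12|\fb_i|\beta_i ,
$$
where $\delta>0$ depends on $\kappa$ but not on $\varsigma$ or $\ep$. The third inequality holds on $O_i\cap Q_i$ because $\beta_i$ is constant there. It holds on $Q_i\setminus O_i$ by (W3) if $\eta$ is small, because $F_i\le-C^{-1}$ on this fixed compact set. Furthermore, $\big|u_i-|z_i|\big|\le\ub_i\le\varsigma$, so
$$
|u_i\Theta'(z_i)-z_i|=\frac{|z_i|\,\big|u_i-|z_i|-\varsigma\big|}{\varsigma+|z_i|}\le\frac{2\varsigma|z_i|}{\varsigma+|z_i|}\le2\sqrt{\varsigma z_i\Theta'(z_i)} .
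$$
Therefore, on $\Ob\setminus A_i$,
$$
T_i\le\beta_i\Big(-\frac\delta2z_i\Theta'(z_i)+2L|z|\sqrt{\varsigma z_i\Theta'(z_i)}\Big)\le\frac{2L^2\varsigma}\delta\,\beta_i|z|^2 .
$$

{\it Step 3. Summation.} Using $\alpha_i+\beta_i=c_iW$ and \textbf{(A2)}, we obtain
$$
E'\le-\Big(\sigma-C\eta^2-\frac{C\varsigma}\delta-o(1)\Big)\int W|z|^2 .
$$
Choose $\eta$ small, then $\kappa$, which determines $\delta$, then $\varsigma$, and finally $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $d$ as in Proposition \ref{lyap2}. While $u$ takes values in $\mathcal M$, the difference $z$ solves a linear parabolic system with bounded coefficients. Hence
$$
\sup_{0\le s\le1}\|z(t+s)\|_\infty\le C\|z(t)\|_\infty,\qquad\|z(t+1)\|_\infty\le C\|z(t)\|_{L^2}.
$$
When $\|z\|_\infty$ is small, $u$ takes values in $\mathcal M$ and $E$ is comparable to $\|z\|_{L^2}^2$. So $E'\le-\gamma E$ for some $\gamma>0$. Together with the two estimates, this gives $\|z(t)\|_\infty\le Ce^{-\gamma t/2}\|z(0)\|_\infty$ for small $z(0)$.

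A solution with data in $\X_{++}^N$ is positive for $t>0$ and enters $\mathcal M$. By Proposition \ref{lyap2}, $\|z(t)\|_{L^2}^2$ is integrable at infinity. So $\|z(t+1)\|_\infty$ is arbitrarily small for suitable $t$, and the local estimate applies. This proves (ii). Uniqueness of $\ub$ and (iii) follow as in Section 4, and the rest of (i) was proved in Section 5.1.
\end{proof}

\section{Applications and sharpness of the hypotheses}
\begin{proof}[Proof of Corollary \ref{cor}]
Conditions \textbf{(A2)} and \textbf{(B1)} hold, so it remains to check \textbf{(B2)}. For $S\subset\{1,\dots,N\}$ define $y^S\in C^1(\Ob)^N$ by
$$
y^S_S=B_{SS}^{-1}m_S,\qquad y^S_{S^c}=m_{S^c}-B_{S^cS}\,y^S_S .
$$
At any point where $\{j:U_j>0\}=S$, we have $y^S=U+F$.

Let $\mathcal G$ be the set of $m$ for which $0$ is a regular value of every $y_i^S$ and of its restriction to $\partial\Omega$. If $n=1$, the second requirement means that there are no zeros at the endpoints, and we also require that no two components of the same $y^S$ have a common zero. Each map $m\mapsto y^S$ is an isomorphism of $C^1(\Ob)^N$. So $\mathcal G$ is open, and it is dense by smooth approximation and Sard's theorem.

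The sets $\Sigma_i$ are disjoint. In case (a), this follows from the definition of $\mathcal G$. In case (b), $U_i(x)=0$ implies successively that $F_j(x)<0$ and $U_j(x)=0$ for all $j>i$. In case (c), $m=0$ on $\Sigma_1\cap\Sigma_2$.

Finally, let $x_0\in\Sigma_i$ and $S=\{j:U_j(x_0)>0\}$. Near $x_0$, every species $j\ne i$ remains in its range or in its sink. Since $y_i^S(x_0)=0$ and $m\in\mathcal G$, there are points arbitrarily close to $x_0$ with $y_i^S>0$. At such a point, $U_i=0$ would give $F_i=y_i^S>0$, which is impossible. Hence $x_0\in\overline{R_i}$.
\end{proof}

\begin{prop}\label{sharp}
Let $\Omega=(0,1)$. Let all species disperse by the same operator $\mathcal L$, which is either $\phi\mapsto\int_0^1\phi-\phi$ or the Neumann Laplacian. There are Lotka--Volterra competition systems satisfying \textbf{(A2)} and \textbf{(B1)} that have two linearly stable steady states
\begin{itemize}
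\item[(i)] with $N=2$, whenever $d_1$ and $d_2$ are both large;
\item[(ii)] with $N=3$, for a sequence $d\to0$ along which all ratios $d_i/d_j$ tend to $1$.
\end{itemize}
\end{prop}

\begin{proof}
Put $b(x)=\frac72x^2$ and $\tilde b(x)=b(1-x)$. Then $b\tilde b\le\frac{49}{64}$ and $\int b=\int\tilde b=\frac76$.

(i) Take $f_1=1-u_1-\tilde bu_2$ and $f_2=1-bu_1-u_2$. The linearization at $(1,0)$ is triangular, with diagonal entries $d_1\mathcal L-1$ and $d_2\mathcal L+1-b$. The spectral bound of the second tends to $\int(1-b)<0$ as $d_2\to\infty$. The state $(0,1)$ is symmetric.

(ii) Take a smooth nonconstant $m>0$, so close to $1$ that $\int(1-b)m^3<0$ and $\int(1-\tilde b)m^3<0$. Put
$$
f_1=m-u_3-u_1-\tilde bu_2,\qquad f_2=m-u_3-bu_1-u_2,\qquad f_3=m-u_3 .
$$
Then \textbf{(A2)} holds with $c_3$ large. Let $\theta$ be the positive solution of $d_3\mathcal L\theta+\theta(m-\theta)=0$. Since $\theta\to m$ as $d_3\to0$, both integral inequalities hold with $\theta$ in place of $m$ for small $d_3$. Fix such a $d_3$ and put $q=m-\theta$.

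Zero is an isolated simple eigenvalue of the symmetric operator $d_3\mathcal L+q$, with eigenfunction $\theta$. Also $\int\theta\mathcal L\theta\ne0$, because $\theta$ is nonconstant. The Crandall--Rabinowitz theorem on bifurcation from a simple eigenvalue \cite{CR} gives positive solutions $w_s=s\theta+o(s)$ of
$$
d(s)\mathcal Lw+w(q-w)=0,\qquad d(s)\to d_3\quad\text{as }s\to0^+ .
$$
Take $d_1=d_2=d(s)$. The linearization at $(w_s,0,\theta)$ is triangular. Its diagonal entries $d(s)\mathcal L+q-2w_s$ and $d_3\mathcal L+m-2\theta$ have negative spectral bounds. The remaining entry is $d(s)\mathcal L+q-bw_s$. It has a principal eigenpair $(\lambda_s,\phi_s)$ with $\phi_s\to\theta$, and testing with $w_s$ gives
$$
\lambda_s\int\phi_sw_s=\int(1-b)w_s^2\phi_s=s^2\Big(\int(1-b)\theta^3+o(1)\Big)<0 .
$$
So $(w_s,0,\theta)$ is linearly stable for small $s$. The same argument applies to $(0,w_s,\theta)$.
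\end{proof}

In (ii) we have $U=(0,0,m)$ and $F\equiv0$. So \textbf{(A3)} and \textbf{(B2)} fail, while all the other hypotheses of Theorems \ref{main} and \ref{main2} hold.

\end{document}
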